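\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\huge Profile and width of trees with a height penalty}

\vspace{1cm}
{\large\textbf{Abstract}}
\end{center}
We study rooted planar trees of size $N$ weighted by $e^{-\mu h}$, where $h$ is the height and $\mu$ may depend on $N$. For $N^{-1/2}\ll\mu\ll N$ we show that the generation sizes follow a deterministic $\sin^2$ profile and that the width is asymptotic to $(4\mu N^2/\pi^2)^{1/3}$. If also $\mu\to\infty$, the root degree is asymptotic to $2\mu$. This settles two conjectures of Addario-Berry, Corsini, Maitra and \"Unel. We also prove central limit theorems for both quantities throughout these ranges, and find that the width conjecture has exceptions when $\mu$ is of order $N$. Finally, we extend the limit shape and the law of large numbers for the width to aperiodic critical Bienaym\'e-Galton-Watson trees with an exponential moment, down to heights just above logarithmic order.

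\tableofcontents

\section{Introduction}

Height and width are the two most basic measures of the shape of a rooted tree. For uniform planar trees of size $N$, and more generally for critical Bienaym\'e-Galton-Watson (BGW) trees of finite variance conditioned on size, both are of order $\sqrt N$ and remain random on that scale. The study of the height goes back to \cite{BKR,FO}. The sequence of generation sizes, called the profile, converges to the local time of a Brownian excursion \cite{DG,Kersting}, and uniform tail bounds for height and width are given in \cite{ADJ}. The profile also has a meaning in two-dimensional quantum gravity, where it records the lengths of the spatial slices of a causal triangulation \cite{DJW}.

Less is known about trees that are forced to be short. The number of simply generated trees of given height was found in \cite{FGOR} for heights within a factor of order $\sqrt{\log N}$ of $\sqrt N$, with bounds for smaller heights. Durhuus and \"Unel gave planar trees a weight depending on the height $h$, and obtained the local limits for the weights $h^\alpha$ in \cite{DU1} and $e^{-\mu h}$ in \cite{DU2}. Addario-Berry, Corsini, Maitra and \"Unel \cite{ACMU} then allowed $\mu$ to depend on $N$ and described the height in detail. They showed that the width is of order $\min\{N,(\mu N^2)^{1/3}\}$ if $\mu\gg(\log N)^{3/2}N^{-1/2}$, and conjectured a law of large numbers for all $\mu\gg N^{-1/2}$ \cite[Conjecture 1.10]{ACMU}. For the root degree they proved a central limit theorem when $1\ll\mu\ll N^{1/4}$. They conjectured a law of large numbers for the remaining $\mu\ll N$ \cite[Conjecture 1.17]{ACMU}, and left the form of the fluctuations there open.

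These questions are answered in Theorem \ref{thm:main} below. For $N^{-1/2}\ll\mu\ll N$ both conjectures hold, with constants $(2/\pi)^{2/3}$ and $2$, and the whole profile has a limit shape. The fluctuations of the width and the root degree are Gaussian, provided that for large $\mu$ the centring takes the height into account. For $\mu$ of order $N$ the limit of the rescaled width depends on $\mu/N$ and can be random, so the first conjecture needs a correction there. In Theorem \ref{thm:general} we leave the exactly solvable setting. For aperiodic critical offspring distributions with an exponential moment, and all $\log N\ll H\ll\sqrt N$, we find the exponential rate of the probability that the height is at most $H$. We also show that such trees have the same limit shape, with width asymptotic to $2N/H$.

As in \cite{DU1}, a height dependent weight is a superposition of height restrictions, each restricted ensemble is solved by an explicit recursion, and estimates that are uniform in the restriction can be summed. In \cite{DU1} the solution is used near the critical point, where it is approximated by hyperbolic functions. At its first pole it is trigonometric and coincides with the transition probabilities of a Markov chain whose crossing numbers are the generation sizes. This chain is the familiar Doob transform of simple random walk in an interval, so the $\sin^2$ shape is what Donsker-Varadhan theory \cite{DV} would suggest. Reading crossing numbers as a branching process is an idea of Knight \cite{Knight}. For general offspring distributions, we solve a variational problem for the breadth-first walk, which is related to the profile by the time change used in \cite{Kersting}.

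Notation is fixed in section 2. In section 3 we analyse the generating functions and carry out the sum over heights. Section 4 proves the limit theorems for planar trees, and section 5 treats general offspring distributions, with one lower bound proved in an appendix. Some remaining questions are collected in section 6.

\section{Preliminaries}

Let $\cT_N$ be the set of rooted planar trees with $N\geq1$ edges, the root having arbitrary degree. (In \cite{ACMU} size means the number of vertices, which makes no difference to the asymptotics.) For $T\in\cT_N$, let $D_k=D_k(T)$ be the number of vertices at distance $k$ from the root. Thus $D_1$ is the root degree, and the height and width are
$$
h(T)=\max\{k\mid D_k>0\}\,,\qquad w(T)=\max_{k\geq1}D_k\,.
$$
For $\mu=\mu_N>0$ we consider the probability measure
\begin{equation}\label{eq:nu}
\nu^\mu_N(T)=Z_N^{-1}e^{-\mu h(T)}\,,\qquad T\in\cT_N\,.
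\end{equation}
The limit shape and its primitive are
$$
\phi(u)=2\sin^2(\pi u)\,\one_{[0,1]}(u)\,,\qquad \Omega(u)=\int_0^u\phi(v)\,dv\,,
$$
and the deviation of $T\in\cT_N$ from this shape at scale $H>0$ is measured by
$$
e_H(T)=\max_{k\geq0}\Big|\frac{H}{N+1}D_k-\phi\Big(\frac kH\Big)\Big|\,.
$$
Note that $wH/N\to2$ whenever $N,H\to\infty$ and $e_H\to0$.

For $m\geq3$, let $A_{m,N}$ be the number of trees in $\cT_N$ of height at most $m-2$, and let $\nu_{N,m}$ be the uniform measure on them. Given $T$ with law $\nu_N^\mu$, we set
$$
M=h(T)+2+G\,,
$$
where $G$ is independent of $T$ and takes the value $j\geq0$ with probability $(1-e^{-\mu})e^{-\mu j}$. The joint law of $(T,M)$ is then proportional to $e^{-\mu m}\one\{h(T)\leq m-2\}$. Hence
\begin{equation}\label{eq:mix}
\text{$M=m$ has probability proportional to $e^{-\mu m}A_{m,N}$, and given $M=m$ the law of $T$ is $\nu_{N,m}$.}
\end{equation}
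This is a probabilistic form of the sum over heights in \cite{DU1,DU2}.

The generating functions $X_{m-1}(g)=g+\sum_{N\geq1}A_{m,N}g^{N+1}$, supplemented by $X_0=0$ and $X_1=g$, satisfy $X_{j+1}=g/(1-X_j)$. The solution of this recursion \cite{BKR,DU1} can be written as
\begin{equation}\label{eq:X}
X_j(g)=\frac{\sin j\theta}{2\cos\theta\,\sin(j+1)\theta}\,,\qquad g=\frac1{4\cos^2\theta}\,.
\end{equation}

Throughout, $C$ and $c$ are positive constants whose values may change, and $a\asymp b$ means $cb\leq a\leq Cb$. We write $a\ll b$ for $a/b\to0$, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, $\Rightarrow$ for convergence in law, and $O_P(a)$ for $a$ times a tight sequence.

\section{Generating functions}

\subsection{Behaviour at the dominant pole}

Fix $m\geq3$ and set $\theta=\pi/m$ and $s_x=\sin x\theta$. By \eqref{eq:X}, the first pole of $X_{m-1}$ is $g_m=(2\cos\theta)^{-2}$. For $1\leq x\leq m-1$ define
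$$
p_x=X_{m-1-x}(g_m)=\frac{s_{x+1}}{2s_x\cos\theta}\,,\qquad q_x=1-p_x=\frac{s_{x-1}}{2s_x\cos\theta}\,.
$$
Let $\PP$ be the law of the Markov chain $(S_i)$ on $\{1,\dots,m-1\}$ that starts at $1$ and steps from $x$ to $x+1$ or $x-1$ with probability $p_x$ or $q_x$. Its transition matrix is denoted by $P$.

Recording one plus the distance to the root along the contour of a tree gives a bijection between the trees counted by $A_{m,N}$ and the paths of this chain that return to $1$ at time $2N$. Under this bijection, $2D_k$ is the number of crossings of the edge $\{k,k+1\}$. The recursion for $X_j$ says that $p_xq_{x+1}=g_m$, so each such path has probability $g_m^N$. Therefore
\begin{equation}\label{eq:bridge}
A_{m,N}=g_m^{-N}P^{2N}(1,1)\,,\qquad \nu_{N,m}\ \text{corresponds to}\ \QQ:=\PP(\,\cdot\mid S_{2N}=1)\,.
\end{equation}

The stationary distribution of the chain is $\rho_x=\frac2ms_x^2$. The stationary probability of crossing the edge $\{k,k+1\}$ is
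\begin{equation}\label{eq:omega}
\omega_k=\omega_k^m=2\rho_kp_k=\frac{2s_ks_{k+1}}{m\cos\theta}=\frac1m\Big(1-\frac{\cos(2k+1)\theta}{\cos\theta}\Big)\,,\qquad 1\leq k\leq m-2\,,
\end{equation}
and we set $\omega_k=0$ for other $k$. Then $\sum_k\omega_k=1$ and $\omega_{x-1}+\omega_x=2\rho_x$. We shall also use
$$
r_x=q_x\omega_x=p_x\omega_{x-1}=2\rho_xp_xq_x=\frac{s_{x-1}s_{x+1}}{m\cos^2\theta}\,,\qquad 2\leq x\leq m-2\,.
$$
With $d_x=\min\{x,m-x\}$, we have in the respective ranges of definition
\begin{equation}\label{eq:order}
\rho_x\asymp d_x^2/m^3\,,\qquad\omega_k\asymp d_k^2/m^3\,,\qquad r_x\asymp d_x^2/m^3\,.
\end{equation}
In sections 3.1 and 4, constants are independent of $m$. Let $V_x(n)$ be the number of times $0\leq i<n$ with $S_i=x$.

\begin{lem}\label{lem:kernel}
a) If $n\geq m^2$ and $n+x+y$ is even, then $|P^n(x,y)/(2\rho_y)-1|\leq e^{-n/m^2}$.

b) Under $\PP$ we have $\|V_x(n)\|_2\leq C(n\rho_x+d_x)$ for all $n$ and $x$.
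\end{lem}

\begin{proof}
The matrix $2\cos\theta\,s_xP(x,y)/s_y$ is the adjacency matrix of a path. Its orthonormal eigenvectors are $\sqrt{2/m}\,\sin jx\theta$, with eigenvalues $2\cos j\theta$, for $1\leq j\leq m-1$. If $n\geq1$ and $n+x+y$ is even, the indices $j$ and $m-j$ contribute equally, and so
$$
P^n(x,y)=2\rho_y\Big(1+\sum_{2\leq j<m/2}\lambda_j^n\,\frac{\sin jx\theta\,\sin jy\theta}{s_xs_y}\Big)\,,\qquad\lambda_j=\frac{\cos j\theta}{\cos\theta}\,.
$$
Since $\log\cos t+t^2/2$ decreases on $[0,\pi/2)$, we have $0<\lambda_j\leq e^{-(j^2-1)\theta^2/2}\leq e^{-3j^2/m^2}$. Part a) follows from $|\sin jx\theta|\leq js_x$ and the inequality $\sum_{j\geq2}j^2e^{-3j^2t}\leq e^{-t}$, valid for $t\geq1$.

For b), we use $|\sin jx\theta|\leq\min\{1,jd_x\theta\}$ and $\sum_{i\geq1}\lambda_j^i\leq m^2/j^2$ to get
$$
\sum_{i<n}P^i(x,x)\leq1+2n\rho_x+Cm\sum_{j\geq2}\min\Big\{\frac1{j^2},\frac{d_x^2}{m^2}\Big\}\leq2n\rho_x+Cd_x\,.
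$$
By the strong Markov property, $\EE V_x(n)^2$ is at most twice the square of the left-hand side.
\end{proof}

\subsection{Coefficient asymptotics}

From \eqref{eq:bridge} and Lemma \ref{lem:kernel} a) we obtain
\begin{equation}\label{eq:A}
A_{m,N}=\frac4m\sin^2\frac\pi m\,\Big(2\cos\frac\pi m\Big)^{2N}(1+\epsilon_{m,N})\,,\qquad|\epsilon_{m,N}|\leq e^{-2N/m^2}\,,\quad m\leq\sqrt N\,.
\end{equation}
This determines the behaviour of $M$. The next proposition is a variant of the results on the height in \cite{ACMU}, and a short proof is included for completeness. Set
$$
m_N=\Big(\frac{2\pi^2N}{\mu}\Big)^{1/3}\,,\qquad\beta_N=\frac{m_N^2}{\pi\sqrt{6N}}\,.
$$
The condition $N^{-1/2}\ll\mu\ll N$ is equivalent to $1\ll m_N\ll\sqrt N$, and it implies $1+\beta_N\ll m_N$. For $0<\gamma<\infty$, let $\mathcal M_\gamma$ be the set of integers $m\geq3$ minimising $\gamma m-2\log\cos(\pi/m)$, and let $\mathcal M_\infty=\{3\}$. By strict convexity, $\mathcal M_\gamma$ is a single point for all but countably many $\gamma$.

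\begin{prop}\label{prop:M}
a) If $N^{-1/2}\ll\mu\ll N$, then $M=m_N+O_P(1+\beta_N)$.

b) If $N^{-1/2}\ll\mu\ll N^{1/4}$, then $(M-m_N)/\beta_N\Rightarrow\cN(0,1)$.

c) If $\mu/N\to\gamma\in(0,\infty]$, then $M\in\mathcal M_\gamma$ with probability tending to $1$.
\end{prop}

\begin{proof}
Give $m$ the weight $W(m)=4^{-N}e^{-\mu m}A_{m,N}$, and let
$$
F(y)=\mu y-2N\log\cos\frac\pi y+3\log y\,.
$$
By \eqref{eq:A}, $W(m)\asymp e^{-F(m)}$ for $m\leq\sqrt N$.

Assume first that $1\ll m_N\ll\sqrt N$, and put $\Lambda=N/m_N^2$. The integers in $[m_N,2m_N]$ have total weight at least $cm_N^{-2}e^{-C\Lambda}$. The Catalan bound $A_{m,N}\leq4^NN^{-3/2}$ shows that those above $\sqrt N$ have total weight at most
$$
N^{-3/2}(1+\mu^{-1})e^{-\mu\sqrt N}\leq Cm_N^{-2}e^{-2\pi^2\Lambda^{3/2}}\,.
$$
Since $\Lambda\to\infty$, they can be discarded.

On $(2,\sqrt N]$ we have $F''(y)\geq6\pi^2Ny^{-4}-3y^{-2}>0$, and $F''(y)\sim\beta_N^{-2}$ when $y\sim m_N$. Moreover $F'(m_N)=O(Nm_N^{-5}+m_N^{-1})$. With $b=1+\beta_N$, the minimum of $F$ on this interval is therefore attained at a point $y_N=m_N+o(b)$. Let $t=b^2/\beta_N^2\geq1$. For large $N$, Taylor's formula and convexity give
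$$
F(y)-F(y_N)\leq t\ \ \text{if }|y-y_N|\leq b\,,\qquad F(y)-F(y_N)\geq t\,\frac{|y-y_N|}b\ \ \text{if }|y-y_N|\geq4b\,.
$$
Summing over integers, we see that for $K\geq4$ the event $|M-y_N|\geq Kb$ has probability at most $Ce^{-(K-1)t}+o(1)$. This proves a).

In case b) we have $\beta_N\to\infty$. Then $F(y_N+u\beta_N)-F(y_N)\to u^2/2$ locally uniformly in $u$, while $W(m)\sim4\pi^2e^{-F(m)}$ for $m\sim m_N$. Together with a) this gives the Gaussian limit.

In case c), $W(3)=4^{-N}e^{-3\mu}$ and $\sum_{m\geq K}W(m)\leq Ce^{-\mu K}$. So $M<K$ with probability tending to $1$ for some constant $K$, and $K=4$ will do if $\gamma=\infty$. The finitely many remaining weights are compared by means of \eqref{eq:A}.
\end{proof}

\section{Profile, width and root degree}

We first work at fixed $m$. Let $U_k(n)$ be the number of crossings of $\{k,k+1\}$, in either direction, during the first $n$ steps of the chain, and set
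$$
Y_k(n)=\tfrac12\big(U_k(n)-n\omega_k\big)\,,\qquad0\leq k\leq m\,.
$$
Under $\QQ$ we have $Y_k(2N)=D_k-N\omega_k$ for $k\geq1$. We shall express $Y_k$ through the $\PP$-martingales
$$
\Delta_x(n)=\sum_{i<n}\one\{S_i=x\}\big(\one\{S_{i+1}=x+1\}-p_x\big)\,,\qquad2\leq x\leq m-2\,.
$$
Sums over $x$ in this section run over this range. Write $\Omega_x=\sum_{l<x}\omega_l$.

\begin{lem}\label{lem:decomp}
There are random numbers $\epsilon_x(n)\in[0,\frac12]$ such that, for $1\leq k\leq m-2$,
\begin{equation}\label{eq:decomp}
Y_k(n)=\sum_xa_k(x)\big(\Delta_x(n)-\epsilon_x(n)\big)\,,\qquad a_k(x)=\frac{\omega_k}{r_x}\big(\Omega_x-\one\{x>k\}\big)\,.
\end{equation}
The coefficients satisfy
\begin{equation}\label{eq:abound}
|a_k(x)|\leq C\min\{1,d_k^2/d_x^2\}\,.
\end{equation}
\end{lem}

\begin{proof}
The numbers of upward and downward steps made from $x$ are
\begin{equation}\label{eq:updown}
\tfrac12\big(U_x+\one\{S_n>x\}\big)\qquad\text{and}\qquad\tfrac12\big(U_{x-1}-\one\{S_n\geq x\}\big)\,.
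\end{equation}
Now $\Delta_x$ is $q_x$ times the first number minus $p_x$ times the second. With $2\epsilon_x=q_x\one\{S_n>x\}+p_x\one\{S_n\geq x\}$, the definition of $r_x$ thus gives
$$
\Delta_x-\epsilon_x=q_xY_x-p_xY_{x-1}=r_x\Big(\frac{Y_x}{\omega_x}-\frac{Y_{x-1}}{\omega_{x-1}}\Big)\,.
$$
Since $\sum_lY_l=0$, we have $Y_k/\omega_k=\sum_{l=1}^{m-2}\omega_l(Y_k/\omega_k-Y_l/\omega_l)$. Writing each difference as a telescoping sum yields \eqref{eq:decomp}.

By \eqref{eq:order}, $|a_k(x)|\leq\omega_k/r_x\leq Cd_k^2/d_x^2$. If $d_x<d_k$, then either $x=d_x<k$, or $x=m-d_x>k$. In both cases $|\Omega_x-\one\{x>k\}|\leq Cd_x^3/m^3$, whence $|a_k(x)|\leq C\omega_kd_x\leq C$.
\end{proof}

\begin{lem}\label{lem:moments}
The following bounds hold under $\PP$.

a) $\|Y_k(n)\|_4\leq C\big(\sqrt{nd_k^3/m^3}+d_k\big)$ for all $n$ and $k$.

b) $\|Y_k(n)-Y_l(n)\|_4\leq C\sqrt{n|k-l|/m}$ for $n\geq m^2$ and $0\leq k,l\leq m$.
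\end{lem}

\begin{proof}
For a real vector $b$, the martingale $\sum_xb(x)\Delta_x$ has square function at most $\big(\sum_xb(x)^2V_x(n)\big)^{1/2}$. Burkholder's inequality, the triangle inequality in $L^2$ and Lemma \ref{lem:kernel} b) give
$$
\Big\|\sum_xb(x)(\Delta_x-\epsilon_x)\Big\|_4\leq C|b|_n\,,\qquad|b|_n:=\Big(\sum_xb(x)^2(n\rho_x+d_x)\Big)^{1/2}+\sum_x|b(x)|\,.
$$
By \eqref{eq:abound}, the sums $\sum_xa_k(x)^2d_x^2$, $\sum_xa_k(x)^2d_x$ and $\sum_x|a_k(x)|$ are at most $Cd_k^3$, $Cd_k^2$ and $Cd_k$, respectively. This proves a).

Now let $n\geq m^2$. The same bounds give $|a_k|_n\leq Cd_k\sqrt n/m$, and we also have $n\rho_x+d_x\leq Cn/m$. For $2\leq k\leq m-2$,
$$
a_k(x)-a_{k-1}(x)=\Big(1-\frac{s_{k-1}}{s_{k+1}}\Big)a_k(x)+\frac{\one\{x=k\}}{p_k}\,,
$$
where $|1-s_{k-1}/s_{k+1}|\leq C/d_k$ and $1/p_k\leq C$. Summing this identity, we get for $1\leq l<k\leq m-2$
$$
|a_k-a_l|_n\leq C(k-l)\frac{\sqrt n}m+C\sqrt{\frac{n(k-l)}m}+C(k-l)\leq C\sqrt{\frac{n(k-l)}m}\,.
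$$
The remaining indices are covered by $Y_0=Y_{m-1}=Y_m=0$ and $\|Y_1\|_4+\|Y_{m-2}\|_4\leq C\sqrt n/m$.
\end{proof}

Let $\zeta\in C[0,1]$ be the piecewise linear function with $\zeta(0)=0$ and $\zeta(k/m)=(D_k-N\omega_k)/\sqrt N$ for $1\leq k\leq m$. With $B$ a standard Brownian motion, define the centred Gaussian process
$$
\Gamma(u)=\phi(u)\int_0^1\frac{\Omega(y)-\one\{y>u\}}{\sin\pi y}\,dB_y\,,\qquad0<u<1\,,
$$
and set $\Gamma(0)=\Gamma(1)=0$.

\begin{thm}\label{thm:fixed}
Let $T$ have law $\nu_{N,m}$.

a) For all $3\leq m\leq\sqrt N$ we have $\big\|\max_{k\geq1}|D_k-N\omega_k|\,\big\|_4\leq C\sqrt N$.

b) If $1\ll m\ll\sqrt N$, then $\zeta\Rightarrow\Gamma$ in $C[0,1]$.

c) If $1\ll m\ll N^{1/3}$, then $(D_1-N\omega_1)/\sqrt{3N\omega_1}\Rightarrow\cN(0,1)$.
\end{thm}

\begin{proof}
For $n\leq2N-m^2$, Lemma \ref{lem:kernel} a) shows that the density of $\QQ$ with respect to $\PP$ on the first $n$ steps satisfies
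\begin{equation}\label{eq:density}
\frac{P^{2N-n}(S_n,1)}{P^{2N}(1,1)}=1+O\big(e^{-(2N-n)/m^2}\big)\,.
\end{equation}
In particular it is bounded. Being a uniform measure, $\QQ$ is invariant under time reversal. If $Y'$ refers to the reversed path, then
\begin{equation}\label{eq:split}
D_k-N\omega_k=Y_k(n)+Y'_k(2N-n)\,,\qquad k\geq1\,.
\end{equation}
Taking $n=N$ and using Lemma \ref{lem:moments} b), we get $\|\zeta(u)-\zeta(v)\|_4\leq C|u-v|^{1/2}$. By Kolmogorov's criterion \cite[Theorem I.2.1]{RY}, the H\"older seminorm of $\zeta$ of exponent $\frac18$ is bounded in $L^4$. This proves a), as well as tightness in b).

For the limit laws, take $n=2N-n'$ with $n'=\lceil m\sqrt N\rceil$, so that $m^2\ll n'\ll N$. By Lemma \ref{lem:moments} a) and \eqref{eq:density}, the last term in \eqref{eq:split} is $o(\sqrt N)$ in $L^4$. In case c) it is $o(\sqrt{N\omega_1})$ for $k=1$, because $N\omega_1\asymp N/m^3\to\infty$. By \eqref{eq:density} again, the limit law of the first term may be computed under $\PP$. The terms $\epsilon_x$ in \eqref{eq:decomp} contribute $O(d_k)$, which is negligible in both cases.

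We are left with martingales $\sum_xb(x)\Delta_x(n)$, where $b$ is a fixed linear combination of vectors $a_k$. Their increments are bounded by \eqref{eq:abound}, and their predictable quadratic variation is $\sum_xb(x)^2p_xq_xV_x(n)$. By \eqref{eq:updown}, $V_x(n)=n\rho_x+Y_x+Y_{x-1}+O(1)$. So the quadratic variation equals
$$
\frac n2\sum_xb(x)^2r_x+\mathrm{Err}\,,\qquad\EE|\mathrm{Err}|\leq C\sum_xb(x)^2\Big(\sqrt{Nd_x^3/m^3}+d_x\Big)\,.
$$

In case b), $\EE|\mathrm{Err}|\leq C(m\sqrt N+m^2)=o(N)$. If $k/m\to u$ and $x/m\to y$, with $u\neq y$ in $(0,1)$, then
$$
mr_x\to\sin^2\pi y\,,\qquad a_k(x)\to\phi(u)\,\frac{\Omega(y)-\one\{y>u\}}{\sin^2\pi y}\,.
$$
Both quantities are bounded. Hence $\sum_xb(x)^2r_x$ converges to the variance of the corresponding linear combination of values of $\Gamma$. The martingale central limit theorem \cite[Corollary 3.1]{HH} gives convergence of the finite-dimensional distributions, and b) follows.

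In case c) we take $b=a_1$, so $b(x)^2\leq Cd_x^{-4}$ and $\EE|\mathrm{Err}|\leq C(\sqrt{N/m^3}+1)=o(N\omega_1)$. Furthermore,
$$
\frac1{\omega_1}\sum_xa_1(x)^2r_x=\sum_x\frac{\omega_1}{r_x}(1-\Omega_x)^2\longrightarrow\sum_{x=2}^\infty\frac4{x^2-1}=3\,.
$$
Indeed, the terms with $x\leq m/2$ converge individually and are bounded by $Cx^{-2}$, while the others add up to $O(1/m)$. The same central limit theorem now gives c).
\end{proof}

By \eqref{eq:omega}, the largest of the numbers $\omega_k^m$ is
\begin{equation}\label{eq:baromega}
\bar\omega_m=\frac2m\quad\text{for even }m\,,\qquad\bar\omega_m=\frac1m\Big(1+\frac1{\cos(\pi/m)}\Big)\quad\text{for odd }m\,.
\end{equation}

\begin{cor}\label{cor:width}
If $1\ll m\ll\sqrt N$, then under $\nu_{N,m}$ we have $(w-N\bar\omega_m)/\sqrt N\Rightarrow\cN(0,2/\pi^2)$.
\end{cor}

\begin{proof}
The quantity in question is $\max_k\{\zeta(k/m)-\sqrt N(\bar\omega_m-\omega_k)\}$. The subtracted term vanishes at some $k$ with $k/m\to\frac12$. For any $\delta>0$ it is at least $c_\delta\sqrt N/m\to\infty$ when $|k/m-\frac12|>\delta$. By Theorem \ref{thm:fixed} b), the maximum therefore converges in law to $\Gamma(\frac12)$. The variance of $\Gamma(\frac12)$ is
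$$
8\int_0^{1/2}\frac{\Omega(y)^2}{\sin^2\pi y}\,dy=\frac8{\pi^3}\int_0^{\pi/2}\Big(\frac{t^2}{\sin^2t}-2t\cot t+\cos^2t\Big)dt=\frac2{\pi^2}\,,
$$
since the first two terms of the last integrand form the derivative of $-t^2\cot t$.
\end{proof}

We can now sum over $m$ and obtain the main result for planar trees.

\begin{thm}\label{thm:main}
Let $T$ have law $\nu_N^\mu$, and write $\hat m=h(T)+2$.

a) If $N^{-1/2}\ll\mu\ll N$, then in probability
$$
e_{m_N}(T)\to0\qquad\text{and}\qquad\frac{w(T)}{(\mu N^2)^{1/3}}\to\Big(\frac2\pi\Big)^{2/3}\,.
$$

b) The width has Gaussian fluctuations:
\begin{align*}
\frac{w(T)-(4\mu N^2/\pi^2)^{1/3}}{\sqrt N}&\Rightarrow\cN\Big(0,\frac8{3\pi^2}\Big)&&\text{if }N^{-1/2}\ll\mu\ll N^{1/4}\,,\\
\frac{w(T)-N\bar\omega_{\hat m}}{\sqrt N}&\Rightarrow\cN\Big(0,\frac2{\pi^2}\Big)&&\text{if }1\ll\mu\ll N\,.
\end{align*}

c) If $1\ll\mu\ll N$, then $D_1/\mu\to2$ in probability, and
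$$
\frac1{\sqrt{6\mu}}\Big(D_1-\frac{4N}{\hat m}\sin^2\frac\pi{\hat m}\Big)\Rightarrow\cN(0,1)\,.
$$
If also $\mu\ll N^{2/5}$, the centring may be replaced by $2\mu$.

d) If $\mu/N\to\gamma\in(0,\infty]$, then $\hat m\in\mathcal M_\gamma$ with probability tending to $1$, and $w(T)/N-\bar\omega_{\hat m}$ and $D_1/N-\omega_1^{\hat m}$ tend to $0$ in probability.
\end{thm}

\begin{proof}
We condition on $M$ and use \eqref{eq:mix}. In parts a)--c), $M/m_N\to1$ in probability by Proposition \ref{prop:M} a). The limits at fixed $m$ hold along every admissible sequence, and hence uniformly for $m\in[m_N/2,2m_N]$. The limiting Gaussian variables are thus asymptotically independent of $M$. Note also that if $\mu\to\infty$, then $M=\hat m$ with probability tending to $1$.

Part a) follows from Theorem \ref{thm:fixed} a), since $\sqrt N\ll N/m_N$ and $\max_k|m\omega_k^m-\phi(k/m)|=O(1/m)$, and since $2N/m_N=(4\mu N^2/\pi^2)^{1/3}$.

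The second limit in b) is Corollary \ref{cor:width}. For the first, \eqref{eq:baromega} gives
$$
N\bar\omega_M-\frac{2N}{m_N}=-\frac{2N\beta_N}{Mm_N}\cdot\frac{M-m_N}{\beta_N}+O_P(\mu)\,.
$$
After division by $\sqrt N$ this converges to $\cN(0,2/(3\pi^2))$, by Proposition \ref{prop:M} b). Adding the independent contribution from Corollary \ref{cor:width} gives the variance $8/(3\pi^2)$.

In c) we have $m_N\ll N^{1/3}$ and
\begin{equation}\label{eq:centre}
N\omega_1^M=\frac{4N}M\sin^2\frac\pi M=2\mu\Big(\frac{m_N}M\Big)^3\big(1+O(M^{-2})\big)\,.
\end{equation}
So the first two claims follow from Theorem \ref{thm:fixed} c). By Proposition \ref{prop:M} a), the expression \eqref{eq:centre} differs from $2\mu$ by $O_P(\mu(1+\beta_N)/m_N)$. Here $\mu\beta_N/m_N\asymp\sqrt{\mu/m_N}\ll\sqrt\mu$, while $\mu/m_N\ll\sqrt\mu$ precisely when $\mu\ll N^{2/5}$.

Part d) combines Proposition \ref{prop:M} c) with Theorem \ref{thm:fixed} a).
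\end{proof}

The exponent $\frac25$ cannot be improved. Suppose that $cN^{2/5}\leq\mu\ll N$ and that $m_N-\frac12$ is an integer. Then $|M-m_N|\geq\frac12$, so \eqref{eq:centre} differs from $2\mu$ by at least a constant times $\sqrt\mu$. Consequently $(D_1-2\mu)/\sqrt{6\mu}$ is not asymptotically standard normal.

Part d) shows that the width conjecture of \cite{ACMU} also holds for $\mu/N\to\gamma$, with a constant depending on $\gamma$, whenever $\mathcal M_\gamma$ is a single point. Otherwise it can fail. For $\mu=N\log2$ we have $\mathcal M_\gamma=\{3,4\}$, $A_{3,N}=1$ and $A_{4,N}=2^{N-1}$. Hence $w/N$ converges in law to a variable equal to $1$ with probability $\frac23$ and to $\frac12$ with probability $\frac13$.

\section{General offspring distributions}

Let $\xi$ be a random non-negative integer with mean $1$ and variance $\sigma^2>0$. Assume that its support has greatest common divisor $1$, and that $\EE e^{c\xi}<\infty$ for some $c>0$. Denote by $\sP$ the law of the BGW tree with this offspring distribution, and by $\sP_N$ the same law conditioned on $N$ edges. The uniform measure on $\cT_N$ is the geometric case, with $\sigma^2=2$. From now on, constants may depend on the law of $\xi$. Given $H$, we set
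$$
n=N+1\,,\qquad L=\frac nH\,,\qquad\Lambda=\frac n{H^2}=\frac{L^2}n\,,\qquad\kappa=\frac{2\pi^2}{\sigma^2}\,.
$$
For $f\in C[0,1]$, let $\cE(f)=\int_0^1\dot f^2$ if $f$ is absolutely continuous with $f(0)=0$, and $\cE(f)=\infty$ otherwise.

List the vertices of $T$ in breadth-first order. If $\xi_j$ is the number of children of the $j$'th vertex, then $R_i=1+\sum_{j\leq i}(\xi_j-1)$ is the length of the queue after $i$ vertices have been explored. With $K_k=D_0+\dots+D_{k-1}$, we have
\begin{equation}\label{eq:bfs}
D_k=R_{K_k}\,.
\end{equation}
Under $\sP$, the process $R$ is $1+\Sigma$ stopped at $0$, where $\Sigma$ is the random walk from $0$ with steps distributed as $\xi-1$. Walks are interpolated linearly, and for $T\in\cT_N$ we set $f_T(t)=R_{nt}/L$, $0\leq t\leq1$. Four classical facts will be used.

\begin{enumerate}
\item[(F1)] If $\sqrt n\ll L\ll n$, the paths $t\mapsto\Sigma_{nt}/L$ satisfy the large deviation principle in $C[0,1]$ with speed $L^2/n$ and good rate function $\cE/(2\sigma^2)$ \cite{Mog}.
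\item[(F2)] The probability that $\Sigma_i=y$ is at most $Ci^{-1/2}$. It is at least $ci^{-1/2}e^{-Cy^2/i}$ when $i\to\infty$ and $y=o(i)$ \cite{Richter}.
\item[(F3)] We have $\sP(D_j>0)\sim2/(\sigma^2j)$, and the law of $D_j/j$ given $D_j>0$ converges to an exponential law \cite{AN}.
\item[(F4)] Under $\sP_N$, the steps of $R$ are distributed as a cyclic shift of the first $n$ steps of $\Sigma$ conditioned on $\Sigma_n=-1$, namely the shift to the first minimum. The $\sP$-probability of having $N$ edges is $\asymp n^{-3/2}$ \cite[Chapter 6]{Pitman}.
\end{enumerate}

We first describe which path to expect. Define $f_*\in C[0,1]$ by $f_*(\Omega(u))=\phi(u)$ for $0\leq u\leq1$. Since $\Omega'=\phi$, we find at the point $\Omega(u)$ that
\begin{equation}\label{eq:fstar}
\dot f_*=2\pi\cot\pi u\,,\qquad\ddot f_*=-\frac{4\pi^2}{f_*^2}\,,\qquad\int_0^{\Omega(u)}\frac{dt}{f_*(t)}=u\,,
\end{equation}
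and $\cE(f_*)=4\pi^2$. The slope $2\pi\cot\pi u$ is the limit of $m\log(p_x/q_x)$ as $x/m\to u$.

\begin{lem}\label{lem:var}
If $f\geq0$, $f(1)=0$, $\cE(f)<\infty$ and $\int_0^1dt/f\leq1$, then $\cE(f)\geq4\pi^2+\cE(f-f_*)$.
\end{lem}

\begin{proof}
Let $g=f-f_*$ and $d=\min\{t,1-t\}$. We have $f_*\asymp d^{2/3}$ and $|\dot f_*|\leq Cd^{-1/3}$, while $|g|\leq\sqrt{d\,\cE(g)}$. We may therefore integrate by parts without boundary terms. Using \eqref{eq:fstar} and the convexity of $1/x$, we get
$$
\int_0^1\dot f_*\dot g=4\pi^2\int_0^1\frac g{f_*^2}\geq4\pi^2\int_0^1\Big(\frac1{f_*}-\frac1f\Big)\geq0\,.
$$
The claim follows by expanding $\cE(f_*+g)$.
\end{proof}

\begin{lem}\label{lem:time}
Consider any sequence of finite trees $T$ and numbers $H\to\infty$ such that $h(T)\leq H$ and $f_T\to f$ uniformly. Then $\int_0^1dt/f\leq1$. If $f=f_*$, then $e_H(T)\to0$.
\end{lem}

\begin{proof}
Let $\tau_T$ be the piecewise linear function with $\tau_T(k/H)=K_k/n$ for $k\geq0$. By \eqref{eq:bfs}, its slope immediately to the right of $k/H$ is
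$$
D_k/L=f_T(\tau_T(k/H))\,.
$$
These slopes are uniformly bounded. Hence every subsequence has a further subsequence along which $\tau_T$ converges uniformly on $[0,1]$. The limit $\tau$ satisfies $\tau'=f(\tau)$, $\tau(0)=0$ and $\tau(1)=1$. Substitute $t=\tau(u)$ in the integral of $1/(f+\epsilon)$ and let $\epsilon\downarrow0$. This gives
$$
\int_{\tau(u)}^{\tau(v)}\frac{dt}{f(t)}\leq v-u\,,\qquad0\leq u\leq v\leq1\,,
$$
and in particular the first claim.

If $f=f_*$, the integral over $[0,1]$ equals $1$. Equality must then hold on both $[0,u]$ and $[u,1]$, so $\tau=\Omega$ by \eqref{eq:fstar}. Thus $D_k/L-f_*(\Omega(k/H))\to0$ uniformly in $k\leq H$. For $k>H$, both $D_k$ and $\phi(k/H)$ vanish.
\end{proof}

\begin{prop}\label{prop:upper}
Let $1\ll H\ll\sqrt N$. Then $\limsup\Lambda^{-1}\log\sP_N(h\leq H)\leq-\kappa$. Moreover, for every $\epsilon>0$ there is $\kappa_\epsilon>\kappa$, independent of the sequence $H$, such that
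$$
\limsup\Lambda^{-1}\log\sP_N(h\leq H,\ e_H>\epsilon)\leq-\kappa_\epsilon\,.
$$
\end{prop}

\begin{proof}
For $a>0$, let $\cK_a$ be the compact set $\{f\mid f(1)=0,\ \cE(f)\leq a\}$. We first show that, for every $\delta>0$,
\begin{equation}\label{eq:ub}
\limsup\Lambda^{-1}\log\sP_N\big(\dist(f_T,\cK_a)>\delta\big)\leq-\frac a{2\sigma^2}\,,
\end{equation}
the distance being the uniform one. Let $b(t)=\Sigma_{nt}/L$, conditioned on $\Sigma_n=-1$. The set $\cK_a$ is invariant under cyclic shifts of increments. By (F4) we can therefore arrange that $\dist(f_T,\cK_a)\leq2\dist(b,\cK_a)+1/L$, and it suffices to prove \eqref{eq:ub} for $b$.

Choose $0<\eta<\min\{\frac12,\delta^2/a\}$. By (F2), the law of the first $\lceil(1-\eta)n\rceil$ steps of $b$ has density at most $C_\eta$ with respect to the unconditioned law. Let $E_1$ be the event that no $f$ with $\cE(f)\leq a$ is within $\delta$ of $b$ on $[0,1-\eta]$. Let $E_2$ be the event that $|b(t)-b(1)|>\delta$ for some $t\geq1-\eta$. Since the steps are exchangeable, $E_2$ has the same probability as $\{\sup_{t\leq\eta}|b(t)|>\delta\}$. By (F1), both events have probability at most $\exp(-(a/(2\sigma^2)-o(1))\Lambda)$.

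Outside $E_1\cup E_2$, take a function $f$ that approximates $b$ as above, and make it constant on $[1-\eta,1]$. Then $f(t)-tf(1)$ belongs to $\cK_a$ and is within $5\delta+1/L$ of $b$. As $\delta$ is arbitrary, \eqref{eq:ub} follows.

Now let $a<4\pi^2$. There is $\delta>0$ such that no tree satisfies $h\leq H$ and $\dist(f_T,\cK_a)\leq\delta$ with $H\geq1/\delta$. Otherwise compactness would give a sequence with $H\to\infty$ and $f_T\to f\in\cK_a$, contradicting Lemmas \ref{lem:var} and \ref{lem:time}. Applying \eqref{eq:ub} and letting $a\uparrow4\pi^2$ proves the first claim.

Similarly, given $\epsilon$, there is $\delta>0$ such that the conditions $h\leq H$, $H\geq1/\delta$ and $\dist(f_T,\cK_{4\pi^2+\delta})\leq\delta$ imply $e_H\leq\epsilon$. Indeed, a sequence of counterexamples with $\delta\to0$ would have a subsequence with $f_T\to f\in\cK_{4\pi^2}$. The two lemmas then give $f=f_*$ and $e_H\to0$, a contradiction. So the second claim holds with $\kappa_\epsilon=\kappa+\delta/(2\sigma^2)$.
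\end{proof}

The matching lower bound is more delicate. Since $\Lambda$ may grow arbitrarily slowly, no power of $N$ may be lost in its proof, which is given in the Appendix.

\begin{prop}\label{prop:lower}
If $\log N\ll H\ll\sqrt N$, then $\liminf\Lambda^{-1}\log\sP_N(h\leq H)\geq-\kappa$.
\end{prop}

\begin{thm}\label{thm:general}
a) If $\log N\ll H\ll\sqrt N$, then
$$
\log\sP_N(h\leq H)\sim-\frac{2\pi^2N}{\sigma^2H^2}\,.
$$
Under $\sP_N(\,\cdot\mid h\leq H)$ we have $e_H\to0$ and $wH/N\to2$ in probability.

b) Let $N^{-1/2}\ll\mu\ll N/(\log N)^3$, and let $T$ have law proportional to $e^{-\mu h(T)}\sP_N(T)$. With $H=\big(4\pi^2N/(\sigma^2\mu)\big)^{1/3}$, we have in probability
$$
\frac{h(T)}H\to1\,,\qquad e_H(T)\to0\,,\qquad\frac{w(T)}{(\mu N^2)^{1/3}}\to\Big(\frac{2\sigma^2}{\pi^2}\Big)^{1/3}\,.
$$
\end{thm}

\begin{proof}
Part a) is immediate from Propositions \ref{prop:upper} and \ref{prop:lower}.

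In b) we have $\log N\ll H\ll\sqrt N$ and $\mu H\sim2\kappa\Lambda$. Give each tree the weight $e^{-\mu h(T)}\sP_N(T)$. By a), the total weight is at least
$$
e^{-\mu H}\sP_N(h\leq H)=e^{-(3+o(1))\kappa\Lambda}\,.
$$
For fixed $0<s<t$, the trees with $sH\leq h\leq tH$ have weight at most $\exp(-(2s+t^{-2}-o(1))\kappa\Lambda)$. Those with $h\notin[H/2,2H]$ have weight at most $e^{-(4-o(1))\kappa\Lambda}$. The function $2t+t^{-2}$ has its unique minimum, equal to $3$, at $t=1$. Covering $[\frac12,2]\setminus(1-\delta,1+\delta)$ by finitely many short intervals therefore shows that $h/H\to1$.

Fix $\epsilon>0$ and put $H'=(1+\delta)H$. By Proposition \ref{prop:upper}, the trees with $|h/H-1|\leq\delta$ and $e_{H'}>\epsilon$ have weight at most
$$
\exp\Big(-\Big(2\kappa(1-\delta)+\frac{\kappa_\epsilon}{(1+\delta)^2}-o(1)\Big)\Lambda\Big)\,.
$$
This is negligible for all sufficiently small $\delta$. Since $e_H\leq e_{H'}+C\delta$, we conclude that $e_H\to0$, and the statement on the width follows.
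\end{proof}

\section{Concluding remarks}

The range of $H$ for the limit shape in Theorem \ref{thm:general} cannot be enlarged in general. At $H\asymp\sqrt N$ the rescaled profile stays random \cite{DG}. At the other end, if $\xi\leq d$ then $D_k\leq d^k$. For $H=O(\log N)$, a positive fraction of the generations then have size $o(N/H)$, which rules out the shape $\phi$.

Two questions are left open. We have proved the Gaussian limits only for uniform planar trees, and it would be interesting to know for which $H$ the process $\Gamma$ is universal. We have also assumed an exponential moment. For offspring distributions with power-like tails, a single vertex of very large degree near the root should be cheaper than gradual growth when $N/H^2\gg\log N$. This suggests the profile $2\cos^2(\pi u/2)$ in place of $\phi$, but we have not proved it.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
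\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\emph{Proof of Proposition \ref{prop:lower}.} We begin with an estimate on rapid growth: for all integers $J\geq C$ and all $a\geq1$,
\begin{equation}\label{eq:growth}
\sP\big(D_k\geq a\ \text{for some}\ k\leq4J+C\log(2a)\big)\geq\frac cJ\,e^{-Ca/J}\,.
\end{equation}
By (F3), there is $j_0$ such that $\sP(D_j\geq4j)\geq c/j$ for $j\geq j_0$. A group of $j$ individuals thus has at least $4j$ descendants $j$ generations later, with probability at least $c_1=1-e^{-c}$. A population of size at least $z\geq j$ contains $\lfloor z/j\rfloor\geq z/(2j)$ disjoint groups of this kind. It therefore has at least $2z$ descendants $j$ generations later, with probability at least $c_1^{z/j}$.

Now $D_J\geq J$ with probability at least $c/J$, which proves \eqref{eq:growth} if $a\leq J$. Otherwise, let $I=\lceil\log_2(a/J)\rceil$, and apply the doubling step successively with
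$$
z_i=2^iJ\,,\qquad j_i=\max\big\{j_0,\lceil2^{(i-I)/2}J\rceil\big\}\leq J\,,\qquad0\leq i<I\,.
$$
Since $\sum_iz_i/j_i\leq3\cdot2^I\leq6a/J$ and $\sum_ij_i\leq3J+(j_0+1)I$, we obtain \eqref{eq:growth}.

Fix a small $\delta>0$. Below, constants do not depend on $\delta$, and $N$ is large depending on $\delta$. Put $k=\lfloor\delta H\rfloor$ and $\mathcal I=[\delta^2L,(\delta^2+\delta^3)L]$. For integers $b\in\mathcal I$ and $1\leq\ell\leq4\delta^3n$, we prescribe the walk $R$ under $\sP$ in four stages. Generation $j$ is said to begin at time $K_j$. By \eqref{eq:bfs}, it lasts for $R_{K_j}$ steps.

\medskip
\noindent\underline{Stage 1:} Let $\tau$ be the first time at which $R\geq\delta^2L$. We require $\tau\leq K_k$ and $R_\tau\in\mathcal I$.

The first condition holds if $D_j\geq\delta^2L$ for some $j\leq k$. Use \eqref{eq:growth} with $J=\lfloor\delta H/5\rfloor$ and $a=\delta^2L$, recalling that $\log N\ll H$. This shows that the first condition has probability at least $cH^{-1}e^{-C\delta\Lambda}$. It implies $\tau\leq\delta^3n$, because every generation beginning before $\tau$ has size less than $\delta^2L$. The second condition can then fail only if one of the first $n$ steps exceeds $\delta^3L$. This has probability at most $Cne^{-c\delta^3L}$, which is negligible since $L\gg\Lambda+\log n$. Stage 1 therefore has probability at least $cH^{-1}e^{-C\delta\Lambda}$.

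\medskip
\noindent\underline{Stage 2:} With $n_2=\lfloor(1-6\delta^3)n\rfloor$, we require
$$
|R_{\tau+i}-R_\tau-Lf_*(i/n_2)|\leq\delta^3L\,,\qquad0\leq i\leq n_2\,.
$$
By (F1) and $\cE(f_*)=4\pi^2$, the conditional probability of this event is at least $e^{-(\kappa+C\delta)\Lambda}$.

During this stage $R_{\tau+i}\geq L\psi(i/n_2)$, where $\psi=f_*+\delta^2/2$. If consecutive generations begin at times $\tau+tn_2$ and $\tau+t'n_2$ with $0\leq t<t'\leq1$, it follows that $t'-t\geq\psi(t)/H$. Since $\psi$ is continuous and positive on $[0,1]$, this implies $\int_t^{t'}ds/\psi(s)\geq(1-o(1))/H$, uniformly in $t$. As $\int_0^1ds/\psi(s)\leq1$, at most $(1+o(1))H$ generations begin during stage 2.

\medskip
\noindent\underline{Stage 3:} For the next $n_3=n-\ell-\tau-n_2$ steps, we require the walk to stay above $\delta^2L/2$ and to end at $b$.

Here $\delta^3n\leq n_3\leq7\delta^3n$, and the required displacement is at most $2\delta^3L$ in absolute value. By (F2), the probability of ending at $b$ is at least $cn_3^{-1/2}e^{-C\delta^3\Lambda}$. Suppose the walk ends at $b$ but does not stay above $\delta^2L/2$. Then it moves by at least $\delta^2L/4$ either in the first half of the stage, measured from the start, or in the second half, measured from the end. Apply (F1) to that half and the upper bound in (F2) to the other. This bounds the probability of such paths by $Cn_3^{-1/2}e^{-c\delta\Lambda}$, which is negligible for small $\delta$.

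Stage 3 thus has conditional probability at least $cn^{-1/2}e^{-C\delta\Lambda}$, uniformly in $b$ and $\ell$. At most $14\delta H+1$ generations begin during it.

\medskip
\noindent\underline{Stage 4:} At time $n-\ell$, the $b$ vertices in the queue are the roots of independent BGW trees. We require these trees to have height less than $k$ and to have $\ell$ vertices in total. Call the probability of this event $Q(b,\ell)$.

By (F3), the height condition alone has probability at least $e^{-Cb/k}\geq e^{-C\delta\Lambda}$. Its conditional probability, given the size of any one generation of the forest, is a non-increasing function of that size. So conditioning on it does not increase the mean generation sizes, and the conditional mean number of vertices is at most $bk\leq2\delta^3n$. Markov's inequality gives
$$
\sum_{\ell\leq4\delta^3n}Q(b,\ell)\geq\tfrac12e^{-C\delta\Lambda}\,.
$$

\medskip
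A tree meeting all four requirements has $n$ vertices and height at most $(1+17\delta)H$. It meets them for at most $n$ pairs $(b,\ell)$, since $b=R_{n-\ell}$. The interval $\mathcal I$ contains at least $\sqrt n$ integers, because $L\gg\sqrt n$. Summing over $b$ and $\ell$ and using the Markov property, we obtain
$$
\sP\big(T\in\cT_N,\ h\leq(1+17\delta)H\big)\geq\frac1n\cdot\frac cH\cdot\sqrt n\cdot\frac1{\sqrt n}\;e^{-(\kappa+C\delta)\Lambda}\geq cn^{-3/2}e^{-(\kappa+C\delta)\Lambda}\,.
$$
By (F4), the factor $n^{-3/2}$ cancels when we pass to $\sP_N$. Replacing $H$ by $H/(1+17\delta)$ and letting $\delta\to0$ completes the proof. \qed

\end{document}
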